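\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\Var}{\mathop{\rm Var}}
\begin{document}
\title{\bf Spectra of distance matrices beyond\\ the continuous approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large negative eigenvalues of the matrix of distances between $N$ random
points in $d$ dimensions were predicted to follow a power law and, on a sphere,
to form quasi-multiplets only among the first $\sqrt N$ of them. For $d\ge2$ we
prove the power law together with its next term, on spheres and on Euclidean
domains. This term is the square of the leading one times an explicit
coefficient that depends only on $d$. On the sphere we also find the asymptotic
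width of the gaps between quasi-multiplets. They close at a sharp threshold,
which is reached after an explicit constant times $N^{d/(d+1)}$ eigenvalues.
The $\sqrt N$ estimate therefore fails in every dimension $d\ge 2$.
\end{abstract}

\section{Introduction}

Vershik \cite{Vershik} raised the question of the spectral statistics of the
matrix $M_{ij}=\|x_i-x_j\|$ of distances between $N$ independent random points
of a metric space. Bogomolny, Bohigas and Schmit \cite{BBS} took it up for
uniform points on a $d$-dimensional manifold $X$ of volume $V$. They scaled the
eigenvalues $\Lambda$ of $M$ as
\[
\lambda=\Lambda\,(gN/V)^{1/d},
\]
with $g=1$ for a Euclidean domain and $g=2$ for a sphere. Replacing $M$ by an
integral operator (the continuous approximation), they argued that the average
fraction ${\bf N}(\lambda)$ of scaled eigenvalues below $\lambda$ decays as
$(-\lambda)^{-d/(d+1)}$ when $\lambda\to-\infty$. They also observed that the
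degenerate levels of this operator on a sphere turn into quasi-multiplets of
$M$, and concluded that these survive only among the first $\sqrt N$
eigenvalues. That estimate is still in use \cite{Halperin}. The convergence of
any fixed number of eigenvalues to those of the operator is a theorem
\cite{KG,VP}.

Our aim is to find the first correction to the continuous approximation and the
point at which the quasi-multiplets really disappear. Throughout, $d\ge2$ and $X$
is either the unit sphere $S^d$ with the geodesic distance or a bounded Lipschitz
domain of $\mathbb R^d$, for instance a cube. We put
\begin{equation}
\alpha=\frac d{d+1},\qquad p=C_d(-\lambda)^{-\alpha},\qquad
\beta_d=\pi\alpha^2\cot\frac{\pi}{d+1},
\end{equation}
where
\[
C_d=\frac{\big[2^d\pi^{(d-1)/2}\,\Gamma(\frac{d+1}2)\big]^{\alpha}}
{(4\pi)^{d/2}\,\Gamma(\frac d2+1)} .
\]
Let $\mu_1\ge\mu_2\ge\ldots$ be the eigenvalues of $-M/N$ and let $\cN(E)$ be
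the number of them exceeding $E>0$. The continuous approximation to $\cN(E)$ is
$n=pN$, with $p$ evaluated at $\Lambda=-NE$. An event holds \emph{with
overwhelming probability} (w.o.p.) if its complement has probability smaller than
any power of $1/N$. The letters $c$ and $C$ denote positive constants which may
change from line to line, and $A\lesssim B$ means $A\le CB$.

The paper is arranged as follows. Section \ref{cont} adds a self-energy to the
continuous approximation on the sphere and obtains a deterministic counting
function $\cN_*$. In Section \ref{count} we prove that $\cN_*$ is accurate beyond
the order of this correction. \emph{On the sphere, for every $\delta>0$ there is
$c>0$ such that w.o.p., for all $E$ with $N^\delta\le n\le N^{1-\delta}$,}
\begin{align}
|\cN(E)-\cN_*(E)|&\lesssim N^{-c}\big(n^{1-1/d}+n^2/N\big),\label{A1}\\
\cN(E)&=n+\beta_d\,\frac{n^2}N+O\big(n^{1-1/d}+N^{-c}n^2/N\big).\label{A2}
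\end{align}

Section \ref{mult} deals with the quasi-multiplets. The positive levels $a_l$ of
the operator with kernel $-\|x-y\|$ are labelled by odd $l$, and the levels up to
$l$ contain $n_l=\binom{l+d}{d}$ states. Define
\begin{equation}
l_c=\Big(\frac{2(d+1)^2(d-1)!}{\pi^2}\,N\Big)^{1/(d+1)},\qquad
\tau_l=(l/l_c)^{d+1}.
\end{equation}
\emph{For every $C$ and $\delta>0$, w.o.p., for all odd $l\le Cl_c$,}
\begin{equation}
\Big|\frac{\mu_{n_l}-\mu_{n_l+1}}{a_l-a_{l+2}}-\gamma(\tau_l)\Big|\le\delta,
\label{B}
\end{equation}
\emph{where}
\[
\gamma(\tau)=\frac2\pi\Big(\arccos\sqrt\tau-\sqrt{\tau(1-\tau)}\Big)
\quad(\tau\le1),\qquad \gamma(\tau)=0\quad(\tau\ge1).
\]
The quasi-multiplets thus merge at degree $l_c$, that is, after
$l_c^d/d!\propto N^{d/(d+1)}$ eigenvalues. For $d=2$ this number is
$\frac12(18N/\pi^2)^{2/3}\approx0.746\,N^{2/3}$.

In Section \ref{dom} the second term is carried over to Euclidean domains and to
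values of $\lambda$ that do not grow with $N$. \emph{For every $X$ as above there
are $c,p_0>0$ such that}
\begin{equation}
{\bf N}(\lambda)=p+\beta_d\,p^2+O(p^{2+c})\qquad\mbox{for}\quad
N^{-c}\le p\le p_0 ,
\label{C}
\end{equation}
\emph{uniformly in $N$.} Related work is discussed in Section \ref{concl}.

\section{Corrected continuous approximation}\label{cont}

\subsection{The integral operator on the sphere}

Let $dx$ be the uniform probability measure on $S^d$ and $\theta(x,y)$ the
geodesic distance. Let $\Pi_l$ be the projector on the harmonics of degree $l$
and $Z_l(x,y)$ its kernel. Its rank is $h_l=Z_l(x,x)\sim2l^{d-1}/(d-1)!$. The
Funk--Hecke formula, applied to
$\frac\pi2-\theta(x,y)=\frac\pi2\int{\rm sgn}(x\cdot u)\,{\rm sgn}(y\cdot u)\,du$,
gives the known expansion (cf.\ \cite{BBS2})
\begin{equation}
\frac\pi2-\theta(x,y)=\sum_{l\ {\rm odd}}a_lZ_l(x,y),\qquad
a_l=\frac1{2\pi}\Big[\frac{\Gamma(\frac{d+1}2)\Gamma(\frac l2)}
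{\Gamma(\frac{l+d+1}2)}\Big]^2 .
\label{exp}
\end{equation}
Hence $a_{l+2}/a_l=l^2/(l+d+1)^2$ and $a_l=c_dl^{-d-1}(1+O(1/l))$, where
$c_d=2^d\Gamma(\frac{d+1}2)^2/\pi$. Sums over degrees run over odd values unless
stated otherwise.

To $E>0$ we attach the wave number $\nu$ defined by $E=c_d\nu^{-d-1}$. The
constant $C_d$ is such that $n=\nu^d/d!$. We also put
\begin{equation}
h=\nu^{d-1},\qquad \Delta=h+n^2/N,\qquad \varepsilon=\sqrt{\Delta/N}.
\end{equation}
The counting function $\cN_0(E)=\sum_{a_k>E}h_k$ of the operator equals $n+O(h)$
for all $E>0$.

Three sums will be needed:
\[
F_0(w)=\sum_kh_k\log\Big(1-\frac{a_k}w\Big),\qquad
m(w)=\sum_k\frac{h_ka_k}{a_k-w},
\]
\[
Q(w)=\frac1N\sum_k\frac{h_ka_k^2}{|a_k-w|^2}.
\]
Let $\nu\gtrsim1$, $|w|\asymp E$ and $\varphi=\arg w\in(0,\pi]$. We have
$F_0(w)=\int_0^\infty\cN_0(a)\,da/(a-w)$ and $m=-wF_0'$. Inserting $\cN_0=n+O(h)$
gives, with $b=\pi\alpha(\cot\pi\alpha+i)$,
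\begin{equation}
\begin{split}
m(w)&=nb\,(w/E)^{-\alpha}+O(h/\varphi),\\
\im F_0(w)&=\frac n\alpha\im\big[b\,(w/E)^{-\alpha}\big]+O(h).
\end{split}
\label{smooth}
\end{equation}
The second error is a Poisson integral, so it is uniform in $\varphi$.

Near $E$ the levels have relative spacing of order $1/\nu$ and multiplicity of
order $h$. Treating the ranges $k<\nu/2$, $\nu/2\le k\le2\nu$ and $k>2\nu$
separately, one finds for $0\le j\le d-1$ and $0<t\lesssim1$
\begin{equation}
\sum_k\frac{k^ja_k}{|a_k-E|+tE}\lesssim\nu^j\Big(\frac1t+\nu\log(2+\nu)\Big),
\label{sum}
\end{equation}
and in the same way
\begin{equation}
\frac p{\varphi+1/\nu}\lesssim Q(w)\lesssim\frac h{N\varphi^2}+\frac p\varphi .
\label{Q}
\end{equation}

\subsection{Self-consistent equation}

Define
\begin{equation}
\zeta(w)=w\Big(1-\frac{m(w)}N\Big)
=w+\frac\pi{2N}+\frac1N\sum_k\frac{h_ka_k^2}{w-a_k}.
\label{zeta}
\end{equation}
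The equation $\zeta(w)=z$ is that of Marchenko and Pastur \cite{MP} for the
population spectrum $\{a_k\}$. The last form in (\ref{zeta}) shows that
$\im\zeta(w)=(1-Q(w))\im w$. By the Cauchy--Schwarz inequality it also gives
\begin{equation}
|w_1-w_2|\le\frac{2|\zeta(w_1)-\zeta(w_2)|}{1-Q(w_2)}
\qquad\mbox{if}\quad Q(w_1)\le1,\ \ Q(w_2)<1 .
\label{stab}
\end{equation}
Biane \cite{Biane} proved that a function $w+\int d\kappa(a)/(w-a)$, with
$\kappa$ a finite positive measure on the line, maps the set
$\{\im w>0,\ \int|w-a|^{-2}d\kappa<1\}$ conformally onto the upper half-plane, and
that its inverse extends continuously to the real axis. Let $\omega(z)$ be this
inverse for $\zeta$. Then $Q(\omega)\le1$ everywhere.

Suppose that $\varepsilon$ is small and let $z=Ee^{i\varphi}$,
$0\le\varphi\le\pi$. Take $w_2=Ee^{i\max(\varphi,C\varepsilon)}$ with $C$ large.
By (\ref{Q}) and (\ref{smooth}), $Q(w_2)\le\frac12$ and
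$|m(w_2)|\lesssim N\varepsilon$. So (\ref{stab}) yields
\begin{equation}
|\omega(z)-z|\lesssim E\varepsilon .
\label{apriori}
\end{equation}
Now put
\[
S_*(z)=N\Big(1-\frac z\omega\Big)=m(\omega),\qquad
F_*(z)=F_0(\omega)+N\Big(\log\frac\omega z-1+\frac z\omega\Big).
\]
Then $|S_*|\lesssim N\varepsilon$. The expression for $F_*$ is stationary in
$\omega$, whence $-zF_*'=S_*$. At $z=-E$ we have $Q(\omega)<1$, so $\omega$ and
$F_*$ are real there. The corrected counting function is defined by
\begin{equation}
\cN_*(E)=\frac1\pi\im F_*(E+i0)
=\frac1\pi\re\int_0^\pi S_*(Ee^{i\varphi})\,d\varphi ,
\label{Nstar}
\end{equation}
and its density is
\begin{equation}
-\cN_*'(E)=\frac{N\im\omega(E)}{\pi|\omega(E)|^2}.
\label{dens}
\end{equation}

\subsection{Second term}

Write $\omega(E)=E(1+q)$, so that $|q|\lesssim\varepsilon$ and
$q/(1+q)=m(\omega)/N$. Expanding $F_*$ with the help of (\ref{smooth}) gives
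\[
\im F_*=\pi n+\im\Big[-\frac{n^2b^2}{2N}+\frac N2(q-pb)^2\Big]
+O(h+N\varepsilon^3).
\]
If $n^2/N\le Ch$, then $N|q-pb|^2\lesssim N\varepsilon^2\lesssim h$. If
$n^2/N\ge Ch$ with $C$ large, then $\varepsilon\asymp p$, and $Q(\omega)\le1$
together with (\ref{Q}) forces $\arg\omega\gtrsim p$. In this case (\ref{smooth})
gives $q-pb=O(p^2+h/n)$, so $N|q-pb|^2\lesssim Np^4+h$. Finally
$\im b^2=2\pi^2\alpha^2\cot\pi\alpha=-2\pi\beta_d$. In both cases, therefore,
\begin{equation}
\cN_*(E)=n+\beta_d\,n^2/N+O(h+\varepsilon\Delta).
\label{second}
\end{equation}

\section{Counting function on the sphere}\label{count}

In this Section $N^\delta\le n\le N^{1-\delta}$. Then $\varepsilon$, $1/\Delta$
and $\Delta/n$ are all $O(N^{-c})$, with $c$ depending on $d$ and $\delta$. We fix
an exponent $\kappa>0$ much smaller than $c$ and write $A\preceq B$ if
$A\le N^{C\kappa}B$ for large $N$, with $C$ depending only on $d$. The spectral
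parameter is
\[
z=Ee^{i\varphi},\qquad \eta\le\varphi\le\pi,\qquad \eta=N^{-\kappa}\varepsilon .
\]

\subsection{Resolvent}\label{res}

We work in the space of odd functions on the sphere, with the bilinear product
$(f,f')=\int ff'dx$. Let
\[
v(x)=\sum_k\sqrt{a_k}\,Z_k(x,\cdot),\qquad v_i=v(x_i),\qquad
K=\frac1N\sum_iv_iv_i^T .
\]
Then $\E K=A:=\sum_ka_k\Pi_k$. By (\ref{exp}) the non-zero eigenvalues of $K$ are
those of the matrix $(\frac\pi2-M_{ij})/N$. This matrix is a rank-one
perturbation of $-M/N$, so the counting function of $K$ is within $1$ of $\cN$.

Put $G=(K-z)^{-1}$ and
\[
t=\max(\varphi,N^\kappa\varepsilon),\quad T=(|A-E|+tE)^{1/2},\quad
D=A^{1/2}T^{-1},\quad \psi(x)=T^{-1}v(x).
\]
Then $(\psi(x),f)=(Df)(x)$, and by (\ref{sum})
\begin{equation}
\|D\|^2\lesssim1/t,\qquad \|\psi(x)\|^2=\tr D^2\lesssim N\varepsilon\log N .
\label{psi}
\end{equation}

We use the matrix Bernstein inequality \cite{Tropp} in the following form. Let
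$W$ be a sum of independent centred symmetric matrices of norm at most $R$, whose
dimension is at most a power of $N$, and let $\sigma^2=\|\E W^2\|$. Then w.o.p.
\begin{equation}
\|W\|\lesssim\sigma\log N+R\log^2N .
\label{bern}
\end{equation}
For a centred Gaussian symmetric matrix the same holds with $R=0$. Since
$\sum_{k>L}h_ka_k\lesssim1/L$, discarding the degrees above a large power of $N$
changes all our operators by less than $N^{-10}$ in norm. Inequalities for
matrices of polynomial dimension are therefore applicable, here and in Section
\ref{mult}.

Take $W=T^{-1}(K-A)T^{-1}=N^{-1}\sum_i(\psi_i\psi_i^T-D^2)$, where
$\psi_i=\psi(x_i)$. By (\ref{psi}), $R\lesssim\varepsilon\log N$ and
$\sigma^2\le\|D\|^2\tr D^2/N\lesssim N^{-\kappa}\log N$. Hence
$\|W\|\le N^{-\kappa/3}$ w.o.p.

Let $z_1=Ee^{it}$ and $G_1=G(z_1)$. As $|a_k-z_1|\gtrsim|a_k-E|+tE$, a Neumann
series gives $\|TG_1T\|\lesssim1$, and so $\|TG_1\|^2\lesssim1/(tE)$. We insert
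these bounds and $\|G\|\lesssim1/(\varphi E)$ in the identity
$G=G_1+(z-z_1)G_1^2+(z-z_1)^2G_1GG_1$, and obtain w.o.p.
\begin{equation}
\|TGT\|\lesssim t/\varphi\preceq1 .
\label{TGT}
\end{equation}
The same argument applies when one or two points are removed from the sum
defining $K$.

Let $G'$ be the resolvent with $x_1$ removed, $v=v_1$ and $q=(v,G'v)/N$. Then
\begin{equation}
Gv=\frac{G'v}{1+q},\qquad G-G'=-\frac{G'v\,(G'v)^T}{N(1+q)} .
\label{rankone}
\end{equation}
For $\mu\ge0$ one has
$\im[e^{i\varphi/2}/(\mu-z)]=(\mu+E)\sin(\varphi/2)/|\mu-z|^2$. Together with
(\ref{psi}) and (\ref{TGT}) this shows that w.o.p.
\begin{equation}
|q|\preceq\varepsilon,\qquad
\frac EN\|G'v\|^2\lesssim\frac{|q|}\varphi\preceq\frac\varepsilon\varphi .
\label{q}
\end{equation}
On the exceptional events all these quantities, as well as
$(1+q)^{-1}=1-(v,Gv)/N$, are bounded by powers of $N$. Such events may thus be
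ignored in averages.

\subsection{Fluctuations of the self-energy}

The main point is that $q$ fluctuates much less than the bound (\ref{q}) allows.
By rotational invariance the mean of $q$ given $x_1$ does not depend on $x_1$.
We may therefore apply the Efron--Stein inequality to the other points.

Let $G''$ be the resolvent without $x_1$ and $x_2$. By (\ref{rankone}), removing
$x_2$ changes $q$ by at most $2N^{-2}|(v_1,G''v_2)|^2$. Here
$(v_1,G''v_2)=(Df)(x_2)$, where $f=TG''T\psi_1$ is independent of $x_2$ and
satisfies $\|f\|^2\preceq N\varepsilon$ w.o.p. Thus
\begin{equation}
\Var q\lesssim N^{-3}\,\E\int|Df|^4dx+N^{-10}.
\label{ES}
\end{equation}

Sogge's theorem \cite{Sogge} states that
$\|\Pi_kf\|_r\lesssim k^{1/r}\|f\|_2$ for $r=2(d+1)/(d-1)$. Summing over $k$ by
Cauchy--Schwarz and (\ref{sum}), and using (\ref{psi}), we get for $\|f\|=1$
\[
\|Df\|_r^2\preceq\nu^{2/r}N\varepsilon/h,\qquad
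\|Df\|_\infty^2\preceq N\varepsilon,\qquad \|Df\|_2^2\lesssim1/\varepsilon .
\]
Since $r\le6$ and $h^{r/2}=\nu^{d+1}$, the first two bounds give
$\|Df\|_6^6\preceq(N\varepsilon)^3/n$. It follows that
\[
\int|Df|^4dx\le\|Df\|_2\|Df\|_6^3\preceq N^{3/2}\varepsilon\,n^{-1/2}\|f\|^4 ,
\]
and (\ref{ES}) becomes
\begin{equation}
\Var q\preceq\varepsilon^2(\Delta/n)^{1/2}\lesssim N^{-c}\varepsilon^2 .
\label{var}
\end{equation}

\subsection{Averaged equation}

Put $\bar q=\E q=N^{-1}\tr(A\,\E G')$ and $w=z(1+\bar q)$. For $\mu\ge0$ the
argument of $z/(\mu-z)$ lies in $[\varphi,\pi]$, hence so does that of $w$.
Consequently $B=A(A-w)^{-1}$ has norm $O(1/\varphi)$.

Averaging $1+zG=KG$ gives $1+z\E G=\E[v(G'v)^T/(1+q)]$. We multiply by
$1+\bar q$ and use $\E[v(G'v)^T]=A\,\E G'$ and (\ref{rankone}). The result is
\[
(A-w)\,\E G'=1+\bar q-
\E\,\frac{\big((\bar q-q)v+wG'v/N\big)(G'v)^T}{1+q}.
\]
Multiplying by $zB/N$ and taking the trace, we find
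\[
\zeta(w)=z(1-e),\qquad
e=\frac1N\,\E\,\frac{(\bar q-q)(G'v,Bv)+w\,(G'v,BG'v)/N}{1+q}.
\]
As $B$ commutes with $T$,
$|(G'v,Bv)|=|(TG'T\psi_1,B\psi_1)|\preceq N\varepsilon/\varphi$. So by (\ref{q})
and (\ref{var})
\[
|e|\preceq\frac\varepsilon\varphi\sqrt{\Var q}+\frac\varepsilon{N\varphi^2}
\preceq N^{-c}\,\frac{\varepsilon^2}\varphi .
\]

In particular $|e|\ll\varphi$. For $\varphi\le\pi/2$ this gives $\im\zeta(w)>0$
and hence $Q(w)<1$. In the same range (\ref{apriori}) gives
$1-Q(\omega)=\im z/\im\omega\gtrsim N^{-\kappa}$. For $\varphi\ge\pi/2$ both
$Q(w)$ and $Q(\omega)$ are small by (\ref{Q}). Thus (\ref{stab}) applies, and
$|w-\omega(z)|\preceq EN^{-c}\varepsilon^2/\varphi$.

Consider now $S(z)=\tr(KG)=\tr(1+zG)$. By (\ref{rankone}),
\[
\E S=N\,\E\frac q{1+q}=N\Big(1-\frac zw\Big)+O(N\Var q),
\]
so that $|\E S-S_*|\preceq N^{-c}\Delta/\varphi$. By (\ref{rankone}) and
(\ref{q}), removing one point changes $S$ by $\preceq\varepsilon/\varphi$ w.o.p.
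We reveal the points one at a time and apply Burkholder's inequality to the
resulting martingale. It bounds every fixed $L^k$ norm of $S-\E S$ by
$N^{C\kappa}\sqrt N\varepsilon/\varphi=N^{C\kappa}\sqrt\Delta/\varphi$, with $C$
independent of $k$. Altogether
\begin{equation}
\big(\E|S(z)-S_*(z)|^k\big)^{1/k}\preceq N^{-c}\Delta/\varphi .
\label{local}
\end{equation}

\subsection{Integrated density}

The last step is an inequality of Pleijel's type \cite{Pleijel}. For $x\ge0$ let
$f(\varphi)=x/(x-e^{i\varphi})$. Then
\[
\Theta(x-1)-\frac1\pi\re\int_\eta^\pi f\,d\varphi
=\frac\eta\pi\re f(\eta)+O\big(\eta\im f(\eta)\big).
\]
Indeed, for $|x-1|\ge\eta$ the left side equals
$\frac1\pi\re\int_0^\eta f\,d\varphi$, and $|f'|\lesssim\im f(\eta)/\eta$ on
$[0,\eta]$. For $|x-1|<\eta$ all terms are $O(1)$, while
$\eta\im f(\eta)\gtrsim1$. Summing over the eigenvalues of $K/E$ gives
\[
\Big|\cN(E)-\frac1\pi\re\int_\eta^\pi S(Ee^{i\varphi})\,d\varphi\Big|
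\lesssim1+\eta\,|S(Ee^{i\eta})| .
\]

We compare this with (\ref{Nstar}), using $|S_*|\lesssim N\varepsilon$,
(\ref{local}) and Markov's inequality with $k$ large. For $\kappa$ small enough,
w.o.p.
\[
|\cN(E)-\cN_*(E)|\lesssim1+\eta N\varepsilon+N^{C\kappa-c}\Delta
\lesssim N^{-\kappa}\Delta .
\]
The function $\cN$ is monotone and the derivative (\ref{dens}) is bounded by a
power of $N$. A union bound over a polynomial grid therefore makes the estimate
uniform in $E$. This proves (\ref{A1}), and (\ref{A2}) follows from
(\ref{second}).

\section{Quasi-multiplets}\label{mult}

\subsection{Periodic limit}

Let $l\le Cl_c$ be odd and $s_l=a_l-a_{l+2}\sim2(d+1)a_l/l$. Near $a_l$ we use the
coordinates $y$ and $\xi$ defined by
\[
w=a_l-s_ly,\qquad \zeta(w)=a_l-s_l\xi .
\]
As $l\to\infty$ the level $a_{l+2j}$ tends to $y=j$, and
$h_la_l^2/(Ns_l^2)\sim\tau_l/\pi^2$. Let $y$ stay in a compact set free of
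integers. The degrees outside $[l/2,2l]$ contribute $O(\tau_l/l)$ to $Q$ and to
$\zeta'-1$, and the remaining terms are dominated by $C\tau_l/j^2$. Hence
\begin{equation}
Q(w)=\tau_l\Big[\frac1{\pi^2}\sum_{j\in\mathbb Z}\frac1{|y-j|^2}+o(1)\Big],
\qquad
\frac{d\xi}{dy}=1-\tau_l\Big[\frac1{\sin^2\pi y}+o(1)\Big].
\label{Qlim}
\end{equation}
To fix the constant of integration, note that $\xi-y=wm(w)/(Ns_l)$. At $y=-iY$
this equals $(\tau_l/\pi)[\cot\pi\alpha+i+O(1/Y)+o(1)]$ by (\ref{smooth}). Letting
$Y$ be large, we conclude that
\begin{equation}
\xi=y+\frac{\tau_l}\pi\big[\cot\pi y+\cot\pi\alpha+o(1)\big].
\label{xi}
\end{equation}
For bounded $l$ and $w$ away from the levels, $Q$ and $\xi-y$ are $O(1/N)$.

For real $y$ the condition $Q<1$ becomes $\sin^2\pi y>\tau_l$, which can be met
only if $\tau_l<1$. This suggests the threshold $l_c$. However, (\ref{A1}) would
still allow $o(h)$ eigenvalues inside a gap, and these have to be excluded.

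\subsection{Absence of eigenvalues in the gaps}

We prove the following statement. \emph{Fix $\delta>0$. Let $w>0$ have wave number
$1\lesssim\nu\lesssim N^{1/(d+1)}$, and suppose that $|w-a_k|\ge\delta w/\nu$ for
all $k$ and that $Q(w)\le1-\delta$. Then w.o.p.}
\begin{equation}
\cN(\zeta(w))=\cN_0(w).
\label{sep}
\end{equation}

Since the count must now be exact, we adjoin the constant functions to our space
and put $a_0=-\pi/2$. Then $-\theta=\sum_ka_kZ_k$ with $k=0$ included. Let $D$ and
$J$ act in degree $k$ as the numbers
\[
D_k=|w/a_k-1|^{-1/2},\qquad J_k={\rm sgn}(w/a_k-1).
\]
Put $\psi(x)=\sum_kD_kZ_k(x,\cdot)$ and $W=N^{-1}\sum_i(\psi_i\psi_i^T-D^2)$. By
(\ref{sum}) with $t=1/\nu$,
\[
\|D\|^2\lesssim\nu,\qquad \|\psi(x)\|^2=\tr D^2\lesssim\nu^d\log N .
\]
The parameters of $W$ in (\ref{bern}) are thus $R\lesssim N^{-c}$ and
$\sigma^2\le\|D\|^2\tr D^2/N\lesssim\log N$. Write $E=\zeta(w)=(1+\varrho)w$,
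where $\varrho=-m(w)/N=O(N^{-c})$.

The operator $P=(1+\varrho)(J+D^2)$ acts in degree $k$ as $ED_k^2/a_k$. It is
invertible, it has exactly one negative eigenvalue, and
$(\psi_i,P^{-1}\psi_j)=-M_{ij}/E$. Let $\Psi$ have columns $\psi_i/\sqrt N$. The
two Schur complements of
$\big(\begin{smallmatrix}P&\Psi\\ \Psi^T&1\end{smallmatrix}\big)$ are $1+M/(NE)$
and
\[
P-\Psi\Psi^T=(1+\varrho)J+\varrho D^2-W .
\]
By additivity of inertia, the latter has $1+\cN(E)$ negative eigenvalues. The
operator $J$ has $1+\cN_0(w)$. It therefore suffices to show that w.o.p.\ the
spectrum of
\begin{equation}
H_u=J+u^2\varrho D^2-uW
\label{Hu}
\end{equation}
stays at distance $\gtrsim1/\log N$ from zero for all $0\le u\le1$. By a union
bound over a polynomial grid we may treat each $u$ separately.

We need two results on matrices whose dimension is at most a power of $N$. In
both, $H_0$ is an arbitrary deterministic symmetric matrix.
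\begin{enumerate}
\item[(i)] \cite[Theorem 2.6]{BvH} Let $W$ be as in (\ref{bern}), let $W_G$ be
the centred Gaussian matrix with the same covariance, and let
$\sigma_*^2=\sup\E|(f,Wf')|^2$ over unit vectors. Then w.o.p.\ the spectra of
$H_0+W$ and $H_0+W_G$ are within Hausdorff distance
$C(\sigma_*+R^{1/3}\sigma^{2/3}+R)\log^2N$.
\item[(ii)] \cite[Theorem 2.1]{BBvH} Let $W_G=\sum g_iB_i$ with independent
standard Gaussians $g_i$. Let $W_{\rm free}=\sum B_i\otimes{\bf s}_i$ with free
standard semicircular elements ${\bf s}_i$. Let $\sigma_{\rm cov}^2$ be the norm
of the matrix $(\tr B_iB_j)$. Then w.o.p.\ the spectrum of $H_0+W_G$ lies within
$C(\sigma\sigma_{\rm cov})^{1/2}\log N$ of that of $H_0+W_{\rm free}$. Moreover
$\sigma_*\le\min(\sigma,\sigma_{\rm cov})$ and $\|W_{\rm free}\|\le2\sigma$.
\end{enumerate}

In our case Parseval's identity gives $W_G=\sum_Yg_YB_Y$ with
\[
B_Y=N^{-1/2}\int Y(x)\,\psi(x)\psi(x)^Tdx=N^{-1/2}DYD ,
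\]
where $Y$ runs over a real orthonormal basis of the harmonics of all degrees
$L\ge1$. Statement (ii) is not used for $W_G$ itself, because the harmonics of low
degree make $\sigma_{\rm cov}$ too large. We split the sum at
$L_0=N^{1/(4d+4)}$.

For the part with $L\le L_0$, the addition theorem gives
\[
\sigma_{\rm low}^2\le\frac{\|D\|^4}N\sum_{L\le L_0}h_L
\lesssim\frac{\nu^2L_0^d}N\lesssim N^{-c}.
\]
For the part with $L>L_0$, the matrix $(\tr B_YB_{Y'})$ is diagonal by the
Funk--Hecke formula, with entries
\[
\frac1N\int(\psi(x),\psi(y))^2\,\frac{Z_L(x,y)}{h_L}\,dy .
\]
We use the classical bound
$|Z_k|\lesssim h_k\min\big(1,(k\sin\theta)^{-(d-1)/2}\big)$
\cite[\S7.32]{Szego}. It gives $|Z_L|/h_L\lesssim(L\sin\theta)^{-1/2}$ and, with
(\ref{sum}),
\[
|(\psi(x),\psi(y))|\lesssim\nu^{(d+1)/2}(\sin\theta)^{-(d-1)/2}\log N .
\]
The square of the angular factor cancels the weight $\sin^{d-1}\theta$ of the
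measure. For this part, therefore,
\[
\sigma_{\rm cov}^2\lesssim N^{-1}\nu^{d+1}L_0^{-1/2}\log^2N\lesssim N^{-c}.
\]

Adding the two parts, $\sigma_*(W)\lesssim N^{-c}$. We now apply (i), remove the
low part by (\ref{bern}), apply (ii) to the high part, and restore the low part
in the free model at a cost $2\sigma_{\rm low}$. This shows that w.o.p.\ the
spectrum of $H_u$ lies within $O(N^{-c})$ of that of
$J+u^2\varrho D^2-uW_{\rm free}$.

It remains to invert the free operator. We do this by a factorization on Fock
space, in the spirit of \cite{Lehner}. Write ${\bf s}_Y=\ell_Y+\ell_Y^*$ with
$\ell_Y^*\ell_{Y'}=\delta_{YY'}$, and put ${\cal L}=u\sum B_Y\otimes\ell_Y$. If an
operator $U$ is scalar in each degree, then ${\cal L}^*U{\cal L}=u^2{\cal S}(U)$,
where
\[
{\cal S}(U)=\E\,WUW=\frac1N\big[\tr(D^2U)\,D^2-D^4U\big]
\]
is again scalar in each degree. Since $\tr(D^2J)=-m(w)+O(1)$, we have
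$\|{\cal S}(J)-\varrho D^2\|\lesssim\nu^2/N\lesssim N^{-c}$. Up to this error the
free operator equals
\begin{equation}
J+u^2{\cal S}(J)-{\cal L}-{\cal L}^*=(J-{\cal L})^*J\,(J-{\cal L}).
\label{fact}
\end{equation}
For $U\ge0$ we have $0\le{\cal S}(U)\le N^{-1}\tr(D^2U)D^2$. Also
$N^{-1}\tr D^4=Q(w)+O(1/N)\le1-\delta/2$. By induction, for $j\ge1$,
\[
\|(J{\cal L})^j\|^2=u^{2j}\|{\cal S}^j(1)\|
\le\frac{\|D\|^2\tr D^2}N\Big(1-\frac\delta2\Big)^{j-1}.
\]
So $J-{\cal L}=J(1-J{\cal L})$ has an inverse of norm $O(\sqrt{\log N})$, and
(\ref{fact}) has an inverse of norm $O(\log N)$. This is the required property of
(\ref{Hu}), and (\ref{sep}) is proved.

\subsection{Width of the gaps}

We work on the event where (\ref{A1}) holds, and where (\ref{sep}) holds for all
relevant $l$ and all admissible $w=a_l-s_ly$ with $y$ in a fixed fine grid. The
rest of the argument is deterministic. We may thus pass to a subsequence along
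which $\tau_l\to\tau$.

If $\tau=0$, we use (\ref{sep}) at $y=\pm\delta$, for the degrees $l$ and $l+2$.
It shows that these two multiplets lie within $(\delta+o(1))s_l$ of $a_l$ and
$a_{l+2}$. This gives (\ref{B}), as $\gamma(0)=1$.

Let $\tau>0$. Then $n\asymp N^\alpha$, $\Delta\asymp h$ and
$\varepsilon\asymp1/l$. Write $E=a_l-s_l\xi$, and let $\xi(y)$ be the limit of
(\ref{xi}). For $\tau\le1$ define $y_0\in(0,\frac12]$ by $\sin\pi y_0=\sqrt\tau$.
The function $\xi(y)$ increases on $[y_0,1-y_0]$, and maps it onto an interval $I$
of length
\[
1-2y_0-\frac{2\tau}\pi\cot\pi y_0=\gamma(\tau)<1 .
\]
For $\tau>1$ let $I$ be empty.

We claim that every fixed closed $\xi$-interval disjoint from $I+\mathbb Z$
contains $\gtrsim h$ eigenvalues. For $\xi$ in such an interval write
$\omega(E)=a_l-s_ly$. By (\ref{apriori}) $y$ is bounded, and it stays away from
the integers because $Q(\omega)\le1$. If $\im y$ tended to zero along a
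subsequence, then by (\ref{Qlim}) a limit point of $y$ would be real with
$\sin^2\pi y\ge\tau$. By (\ref{xi}), $\xi$ would then approach $I+\mathbb Z$. Hence
$|\im y|\gtrsim1$, and by (\ref{dens}) the density of $\cN_*$ per unit of $\xi$ is
$\gtrsim Ns_l^2/a_l^2\gtrsim h$. The error in (\ref{A1}) is $o(h)$, so the claim
follows.

If $\tau<1$, then (\ref{sep}) gives $\cN=n_l$ on $I$, except in arbitrarily small
neighbourhoods of its ends. By the claim there are eigenvalues arbitrarily close
to both ends. Hence $(\mu_{n_l}-\mu_{n_l+1})/s_l\to\gamma(\tau)$.

If $\tau\ge1$, the set $I+\mathbb Z$ is discrete or empty, so all spacings at
bounded $\xi$ are $o(s_l)$. By (\ref{A2}) the eigenvalues $\mu_{n_l}$ and
$\mu_{n_l+1}$ are at bounded $\xi$. This completes the proof of (\ref{B}).

\section{Euclidean domains and finite $\lambda$}\label{dom}

\subsection{Reduction to a cube}

On the sphere, replacing $x_i$ by $-x_i$ changes the sign of one row and one
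column of $(\frac\pi2-M_{ij})$, and leaves its spectrum unchanged. At the cost of
$O(1)$ in the counting function, the points may therefore be taken uniform in a
hemisphere. This accounts for the factor $g=2$. We dilate the hemisphere, or the
domain, so that the points have unit density. The eigenvalues of the distance
matrix are then the $\lambda$'s.

Consider a Poisson process of unit intensity in $[0,L]^d$. Let $L^d\Phi_L(\lambda)$
be the mean number of eigenvalues below $\lambda$ of its distance matrix. We show
that there is $C_0\ge d$ such that, for $L$ large, $N\ge L^{C_0}$ and
$\lambda\le-1$,
\begin{equation}
\Phi_L(\lambda-e)-e\le{\bf N}(\lambda)\le\Phi_L(\lambda+e)+e,
\qquad e=CL^{-1/6}.
\label{cube}
\end{equation}

Put $\rho=L^{1/6}$. We place cubes of side $L$, at mutual distances at least
$\rho^3$, so as to cover all but a fraction $O(L^{-1/2})$ of the volume. In a
Lipschitz domain a regular grid does this. The hemisphere is first cut into
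pieces of size about $L^2$, for example by projecting radially a grid drawn on
the faces of a half-cube. In each piece we use a grid in normal coordinates,
keeping at distance $L$ from the boundary of the piece, and in particular from
the equator. These coordinates distort lengths and volumes by a factor
$1+O(L^4N^{-2/d})$. By interlacing, deleting the points outside the cubes changes
${\bf N}$ by $O(L^{-1/2})$.

Next we remove the entries that connect different cubes. Divide the cubes into
cells of side about $\rho$. For $x$ in a cell and $y$ in another cube, expand
$\|x-y\|$ in $x$ about the centre of the cell, up to degree $d+1$. The Taylor
polynomials form a matrix of rank $O(N\rho^{-d})$, since each cell contributes a
bounded rank. The remainder is $O(\rho^{d+2}r^{-d-1})$. Here $r\gtrsim\rho^3$ is
the distance from $x$ to $y$ or, on the sphere, to the nearer of $\pm y$. The mean
squared Hilbert--Schmidt norm of the remainder matrix is thus at most
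\[
CN\rho^{2d+4}\int_{c\rho^3}^\infty r^{-2d-2}\,r^{d-1}dr\lesssim N\rho^{-d-2}.
\]
On average it has only $O(N\rho^{-d})$ singular values above $1/\rho$. After
symmetrization, the part of the matrix connecting different cubes is the sum of a
matrix of norm at most $1/\rho$ and a matrix of mean rank $O(N\rho^{-d})$.

Only the diagonal blocks remain. The points in one cube can be coupled with the
Poisson process so that the two coincide, except with probability
$O(L^CN^{-c})$. On the sphere the entries of the block differ from Euclidean
distances by $O(L^CN^{-c})$. The number of points in a cube has Poisson tails, so
both errors are negligible when $C_0$ is large. Weyl's inequalities and
interlacing now give (\ref{cube}).

\subsection{Second term}

Let $p$ be small and choose $L=p^{-18}$, so that $e=O(p^3)$. As a reference system
take the sphere with $N_1=\lceil L^{C_0}\rceil$ points. For it $n=pN_1$ lies in
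the range of (\ref{A2}), with $\delta=1/(20C_0)$. Moreover
$n^{1-1/d}/N_1\le1/L\le p^3$ and $N_1^{-c}\le p^c$. A shift of $\lambda$ by $O(e)$
changes $p$ by $O(p^4)$. The average of (\ref{A2}) and the inequalities
(\ref{cube}) for the reference system therefore give
\[
\Phi_L(\lambda')=p+\beta_dp^2+O(p^{2+c})\qquad\mbox{for}\quad
\lambda'=\lambda+O(e).
\]
A second application of (\ref{cube}), now to an arbitrary $X$ and any
$N\ge p^{-18C_0}$, proves (\ref{C}).

Moving one point changes the number of eigenvalues below $\lambda$ by at most two.
By Azuma's inequality, the fraction of such eigenvalues is w.o.p.\ within
$N^{-1/2}\log N$ of its mean. So (\ref{C}) also holds w.o.p.\ for a single
realization.

\section{Summary and conclusions}\label{concl}

For $d\ge2$ the power law of \cite{BBS} for large negative eigenvalues is the first
term of the expansion (\ref{C}). The second term is positive and is the same for
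spheres and for all Lipschitz domains of a given dimension.

On the sphere the shift $\beta_dn^2/N$ of the counting function reaches the size
of a multiplet when $n$ is of order $N^{d/(d+1)}$. At this scale the multiplets
also broaden until they touch, and their gaps follow the law (\ref{B}). The
criterion of \cite{BBS} compares the perturbation with the mean distance between
single eigenvalues. The distance between multiplets is larger by a factor of
order $l^{d-1}$, and the exponents $1/2$ and $d/(d+1)$ agree only for $d=1$.

The closing of the gaps has been proved for $l$ up to any fixed multiple of $l_c$.
For larger degrees we obtain only (\ref{A1}) and (\ref{A2}). We have not optimized
the exponents $c$. Nothing is claimed here about eigenvectors or about the
localized end of the spectrum.

Several earlier works are close to this one. Relative concentration inequalities
for kernel matrices, such as \cite{Araya}, bound the error of the continuous
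approximation but do not evaluate it. Finite-$N$ corrections for distance matrices
are discussed without proofs, together with simulations, in \cite{Halperin}.
Equations of the type (\ref{zeta}) have been used for kernel matrices and
covariance operators in \cite{MS,Cheng}, and for power-law spectra Cheng
\cite{Cheng} obtains a positive free stable law. The two terms of (\ref{C}) are
the first two terms of the tail of that law. It vanishes near zero, where close
pairs of points produce eigenvalues \cite{BBS}, so it should not be taken for the
limit law of distance matrices. What is shown here is that the agreement extends
to second order.

The statement (\ref{sep}) is an analogue of the exact separation theorem of Bai
and Silverstein \cite{BS}, which concerns vectors built from independent
coordinates. In our case all coordinates of $v(x)$ are functions of a single
point. The idea of obtaining self-averaging of a resolvent from a restriction
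estimate, used for (\ref{var}), comes from the work of Black, Drogin and
Hern\'andez on the Anderson model \cite{BDH}. Apart from its constant shift,
(\ref{xi}) has the form of the self-consistent Born approximation for high Landau
levels \cite{Ando}.

\end{document}
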